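\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\eps}{\varepsilon}

\title{Rank of matrices with entries from a multiplicative group:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alon and Solymosi that a large
matrix has high rank if its non-diagonal entries belong to a
multiplicative group of small rank and its diagonal entries do not. The
proof uses neither the Subspace Theorem nor any other result on
Diophantine approximation. For groups of fixed rank a variant of it
improves the lower bound for $n\times n$ matrices from a small power of
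$\log n$ to $(\log n)^{1/2-o(1)}$.
\end{abstract}

\section{Introduction}

Many arguments in combinatorics and geometry rest on the fact that a
matrix whose diagonal stands out from its other entries has high rank,
see \cite{Alon} for examples. Alon and Solymosi \cite{AS} found an
arithmetic result of this kind and applied it to sumsets and to distance
sets. In the present paper we give an elementary proof of their result.

\medskip

The rank of a multiplicative group is the maximum number of
multiplicatively independent elements in it. All logarithms are natural.
The result is the following.

\begin{theorem}[Alon and Solymosi]
\label{main}
For every two positive integers $r,D$ there exists $n_0=n_0(r,D)$ with
the following property. Let $G$ be a subgroup of $\mathbb{C}^*$ of rank
at most $r$, let $n\geq n_0$, and let $M=(m_{ij})$ be an $n\times n$
complex matrix whose non-diagonal entries are all in $G$ and whose
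diagonal entries are all outside $G$. Then $\rank(M)\geq D$.
\end{theorem}

Both proofs in \cite{AS} combine the polynomial method with the uniform
bound of Evertse, Schlickewei and Schmidt \cite{ESS} for linear equations
in a multiplicative group, a deep consequence of the quantitative
Subspace Theorem. The related counting results of Manning, Ostafe and
Shparlinski \cite{MOS} depend on that bound too, and we know of no
earlier proof of Theorem \ref{main} that avoids it. Our proof consists of
one application of Ramsey's Theorem followed by three short cases. The
other facts it uses are standard: the Nullstellensatz, the basic
properties of prime ideals in a number field, and the fact that the norm
of a nonzero algebraic integer has absolute value at least $1$.

The second proof in \cite{AS} shows that if $M$ has rank $d$ then
$\log n=O(rd^7\log(d+1))$. With some more counting our tools give a
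better dependence on $d$.

\begin{theorem}
\label{quant}
If $n\geq 2$ and $M$ is a matrix of rank $d$ whose entries are as in
Theorem \ref{main}, then $\log n=O(r^2d^2\log(d+1))$, with an absolute
implied constant.
\end{theorem}

Several of the ideas are borrowed. Passing to a principal submatrix by
Ramsey's Theorem, with a different coloring, and ending with a triangular
matrix are features of the first proof in \cite{AS}. Treating large and
small elements of the group separately is customary in the study of unit
equations \cite{BS,ESS}. Having many linear forms and only a few absolute
values to control is in the spirit of Runge's method
\cite[Section 9.6]{BG}. The origins of the individual lemmas are
indicated below.

The paper is arranged as follows. Section 2 supplies the tools, with
proofs of all the lemmas, and Section 3 completes the proof of Theorem
\ref{main}. The remaining sections are not needed for that proof. Theorem
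\ref{quant} is proved in Section 4, applications are recorded in Section
5, and Section 6 is devoted to remarks and open problems.

\section{The main tools}

The {\em cross ratio} of a matrix $A=(a_{ij})$ in the rows $i\neq i'$ and
the columns $j\neq j'$ is
\[
\lambda(i,i';j,j')=\frac{a_{ij}\,a_{i'j'}}{a_{ij'}\,a_{i'j}},
\]
provided these four entries are nonzero. Scaling a row does not change
it, and exchanging $i$ with $i'$, or $j$ with $j'$, inverts it.

Throughout, $K$ is a number field. By an {\em absolute value of $K$} we
mean one of the functions $x\mapsto|\sigma(x)|$, where
$\sigma:K\to\mathbb{C}$ is an embedding, or
$x\mapsto e^{-\ord_{\mathfrak p}(x)}$, where $\mathfrak p$ is a nonzero
prime ideal of the ring of integers of $K$. These functions are
multiplicative and satisfy the triangle inequality. We call $x\in K$
{\em $N$-small} if it is an algebraic integer and
$|\sigma(x)|\leq e^{1/N}$ for every $\sigma$.

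\begin{enumerate}

\item Ramsey's Theorem \cite{Ra} for quadruples.

\begin{theorem}
\label{Ramsey}
For all positive integers $t,\ell$ there is an integer $R_4(t,\ell)$ such
that whenever the $4$-subsets of a set with at least $R_4(t,\ell)$
elements are colored by $\ell$ colors, there are $t$ elements all of
whose $4$-subsets have the same color.
\end{theorem}

\item A group of rank $r$ is controlled by $r$ absolute values. This
follows from Auerbach's classical way of choosing a basis.

\begin{lemma}
\label{basis}
Let $X$ be a finite set of vectors over a field with an absolute value.
The span of $X$ has a basis $B\subset X$ such that all coordinates of all
members of $X$ in this basis have absolute value at most $1$.
\end{lemma}

\begin{proof}
Fix coordinates on the span, choose a basis $B\subset X$ whose
determinant has the largest absolute value, and apply Cramer's rule.
\end{proof}

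\begin{lemma}
\label{places}
Let $G\subset K^*$ be a finitely generated group of rank at most $r$, and
let $N\geq2$. There are absolute values $|\cdot|_1,\ldots,|\cdot|_r$ of
$K$ such that every $g\in G$ satisfying
$\bigl|\log|g|_s\bigr|\leq 1/(rN)$ for all $1\leq s\leq r$ is $N$-small.
\end{lemma}

\begin{proof}
Each absolute value $|\cdot|_v$ gives a vector $g\mapsto\log|g|_v$ in the
real space $\Hom(G,\mathbb{R})$, of dimension at most $r$. Only finitely
many of these vectors are nonzero. By Lemma \ref{basis} there are $r$ of
them (repetitions allowed) such that each of the others is a linear
combination of these with coefficients in $[-1,1]$. For $g$ as in the
statement we thus have $\bigl|\log|g|_v\bigr|\leq 1/N$ for every $v$.
This is the required bound on $|\sigma(g)|$, and it forces all the
integers $\ord_{\mathfrak p}(g)$ to be zero.
\end{proof}

\item Matrices with large cross ratios. The next lemma is a crude form of
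known criteria for total positivity, see \cite{KV,GN}.

\begin{lemma}
\label{large}
Let $t,D$ be positive integers, let $t\eps\geq D^2$, and let $|\cdot|$ be
an absolute value of $K$. If $A$ is a $tD\times tD$ matrix with entries
in $K^*$ and $|\lambda(i,i';j,j')|>e^{\eps}$ whenever $i<i'$ and $j<j'$,
then $\rank(A)\geq D$.
\end{lemma}

\begin{proof}
Consider the submatrix $B$ in the rows and columns $t,2t,\ldots,Dt$.
Since
\[
\lambda(i,i'';j,j')=\lambda(i,i';j,j')\,\lambda(i',i'';j,j'),
\]
its cross ratios with increasing indices have absolute value greater than
$e^{t\eps}\geq D!$. In the expansion of $\det B$, exchanging an inverted
pair of values of a permutation multiplies its term, up to sign, by such
a cross ratio. Every permutation can be turned into the identity by these
exchanges. Hence the diagonal term is more than $D!$ times as large as
each of the other $D!-1$ terms, and $\det B\neq0$.
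\end{proof}

\item Matrices with small cross ratios. Distinct small algebraic integers
have to spread evenly around the unit circle, because their discriminant
is a nonzero algebraic integer. This idea goes back to Schur \cite{Sc}
and underlies Bilu's equidistribution theorem \cite{Bi}; see \cite{Pr}
for quantitative versions. We use it to show that the rows of a matrix
are, on average, nearly orthogonal.

\begin{lemma}
\label{small}
Let $N=10D^5$ and let $A$ be a $D\times N$ matrix with entries in $K^*$.
If all its cross ratios are $N$-small and different from $1$, then
$\rank(A)=D$.
\end{lemma}

\begin{proof}
Scale the rows so that the first column consists of ones. Fix $i\neq i'$
and put $x_j=a_{ij}/a_{i'j}$ and $S_{ii'}=x_1+\cdots+x_N$. As $x_1=1$ and
$x_j/x_k=\lambda(i,i';j,k)$, the $x_j$ are distinct and $N$-small.
Writing $\mathbb{E}$ for the average over the embeddings $\sigma$, we
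claim that
\begin{equation}
\label{mean}
\mathbb{E}\,|\sigma(S_{ii'})|^2\leq 2N(2+\log N).
\end{equation}
Let $z_j=e^{-2/N}\sigma(x_j)$, so that $|z_j|^2\leq e^{-2/N}\leq1-1/N$.
In the unit disk $|z-w|\leq|1-z\overline w|$, the difference of the
squares being $(1-|z|^2)(1-|w|^2)$. Adding the terms with $j=k$, each of
which is at least $-\log N$, and expanding the logarithm, we get
\begin{align*}
\sum_{j\neq k}\log|z_j-z_k|
&\leq N\log N+\sum_{j,k}\log|1-z_j\overline{z_k}|\\
&=N\log N-\sum_{m\geq1}\frac1m\Bigl|\sum_j z_j^m\Bigr|^2
\leq N\log N-\Bigl|\sum_j z_j\Bigr|^2 .
\end{align*}
Each $x_j-x_k$ with $j\neq k$ is a nonzero algebraic integer, so
$\mathbb{E}\log|z_j-z_k|\geq-2/N$, and the left side has average at least
$-2N$. Since $e^{4/N}<2$, this proves (\ref{mean}).

Suppose now that $\sum_i c_ia_{ij}=0$ for all $j$, with $c_i\in K$ not
all zero. Given $\sigma$, choose $i'$ maximizing $|\sigma(c_{i'})|$.
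Dividing the $j$-th equation by $c_{i'}a_{i'j}$ and summing over $j$
gives
\[
N=-\sum_{i:\,i\neq i'}\frac{c_i}{c_{i'}}\,S_{ii'}.
\]
Thus for every $\sigma$ at least one of the fewer than $D^2$ numbers
$|\sigma(S_{ii'})|$ is at least $N/D$. By (\ref{mean}),
$N^2/D^2\leq 2D^2N(2+\log N)$. This says that $10D\leq4+2\log(10D^5)$,
which is false as $\log D\leq D-1$.
\end{proof}

\end{enumerate}

\section{Proof of Theorem \ref{main}}

The plan is to color the rectangles above the diagonal according to their
cross ratio, which is equal to $1$, small, or far from $1$ in one of $r$
absolute values. In a monochromatic principal submatrix the first
possibility leads to a triangular matrix, and the other two are handled
by Lemmas \ref{small} and \ref{large}. Here are the details.

\medskip

Put $N=10D^5$, $\eps=1/(rN)$, $L=rND^3$ and $n_0=R_4(2L,2r+2)$. All we
use about $M$ is that the entries above its diagonal are in $G$ and that
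\begin{equation}
\label{rect}
m_{jj}m_{ik}\neq m_{ij}m_{jk}\qquad\text{for all } i<j<k.
\end{equation}
This holds because $m_{ij}m_{jk}/m_{ik}$ is in $G$ and $m_{jj}$ is not.
(It is a part of the rectangle condition of \cite{AS}.)

We may assume that the entries lie in a number field. Indeed, consider
the $\mathbb{Q}$-algebra generated by the entries of $M$, the inverses of
the entries above the diagonal, and the inverses of the differences of
the two sides in (\ref{rect}). By the Nullstellensatz its quotient by a
maximal ideal is a number field $K$. Passing to this quotient preserves
(\ref{rect}) and keeps the entries above the diagonal nonzero. It
increases neither the rank of the group they generate nor the rank of
$M$. From now on $G\subset K^*$ denotes this finitely generated group.

Take $|\cdot|_1,\ldots,|\cdot|_r$ from Lemma \ref{places}. For
$i<i'<j<j'$ the cross ratio $\lambda=\lambda(i,i';j,j')$ of $M$ belongs
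to $G$. Give the set $\{i,i',j,j'\}$ any one of the following $2r+2$
colors that applies to it:
\begin{itemize}
\item {\em trivial}, if $\lambda=1$;
\item {\em small}, if $\lambda\neq1$ and
$\bigl|\log|\lambda|_s\bigr|\leq\eps$ for all $s$;
\item $(s,+)$, if $\log|\lambda|_s>\eps$, or $(s,-)$, if
$\log|\lambda|_s<-\eps$, where $1\leq s\leq r$.
\end{itemize}
By Theorem \ref{Ramsey} we can replace $M$ by a principal submatrix and
assume that $n=2L$ and that all quadruples have the same color. Let $A$
be the upper right $L\times L$ block of $M$.

\medskip

If the color is trivial, then $m_{ij}=m_{1j}m_{in}/m_{1n}$ for
$1<i<j<n$. For each $1<i<n$ subtract $m_{in}/m_{1n}$ times the first row
from row $i$. The rows and columns $2,\ldots,n-1$ now form a lower
triangular matrix, whose diagonal entries $m_{ii}-m_{1i}m_{in}/m_{1n}$
are nonzero by (\ref{rect}). So $\rank(M)\geq 2L-2\geq D$.

If the color is small, then every cross ratio of $A$ differs from $1$
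and, by Lemma \ref{places}, is $N$-small. By Lemma \ref{small} any
$D\times N$ submatrix of $A$ has rank $D$.

If the color is $(s,+)$, then $\rank(A)\geq D$ by Lemma \ref{large} with
$t=rND^2$. If it is $(s,-)$, the same lemma applies after reversing the
order of the columns of $A$.

In all cases $\rank(M)\geq D$, and Theorem \ref{main} is proved. \qed

\section{An improved bound}

The threshold obtained above is a hypergraph Ramsey number, which is much
larger than the best one in \cite{AS}. To prove Theorem \ref{quant} we
use the pigeonhole principle instead. It produces two rows that are
proportional on many columns, and this allows an induction on the rank.

\subsection{Proportional rows}

\begin{lemma}
\label{prop}
Let $r,d\geq1$, $D=d+1$ and $R=D^{r+1}$. There is a number $T=T(r,d)$
with $\log T=O(r^2D\log D)$ for which the following holds. If
$A=(a_{ij})$ is an $R\times m$ matrix of rank at most $d$ whose entries
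generate a subgroup of $K^*$ of rank at most $r$, then the ratio of some
two rows of $A$ is constant on at least $m/T$ columns.
\end{lemma}

\begin{proof}
Let $N=10D^5$, take $|\cdot|_1,\ldots,|\cdot|_r$ from Lemma \ref{places},
and denote the rows by ${\bf u}_1,\ldots,{\bf u}_R$. Fix a column $j$ and
an index $s$, and apply Lemma \ref{basis} to the vectors
${\bf u}_i/a_{ij}$ and to $|\cdot|_s$. We get a basis
$({\bf u}_b)_{b\in B_s}$ of the row space such that, writing
${\bf u}_i=\sum_{b\in B_s}c^{s}_{ib}{\bf u}_b$, all the numbers
$c^{s}_{ib}a_{bj}/a_{ij}$ have absolute value at most $1$. For each $i$
there are at most $d$ such numbers and their sum is $1$. Hence for some
$b=b_s(i)\in B_s$,
\begin{equation}
\label{err}
e_s(i,j):=\log|a_{ij}|_s-\log|c^{s}_{ib}|_s-\log|a_{bj}|_s\in[0,\log d].
\end{equation}
Note that the coefficients $c^s_{ib}$ depend on $j$ only through $B_s$.
As $R\geq Dd^r$, there is a set $I$ of $D$ rows on which each of the $r$
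functions $b_s(\cdot)$ is constant, with value $b_s$, say.

Define the {\em type} of column $j$ to consist of the set $I$, the pairs
$(B_s,b_s)$, and the integer parts of the $rD$ numbers $2rNe_s(i,j)$ with
$i\in I$. There are at most $T_0=R^{D}R^{dr}(2rND)^{rD}$ types, so some
set $J$ of at least $m/T_0$ columns shares a type. For distinct
$i,i'\in I$ and distinct $j,k\in J$, the last two terms of (\ref{err})
cancel out in the alternating sum, giving
\[
\log|\lambda(i,i';j,k)|_s
=\bigl(e_s(i,j)-e_s(i,k)\bigr)-\bigl(e_s(i',j)-e_s(i',k)\bigr).
\]
The right side has absolute value at most $1/(rN)$. Therefore all cross
ratios of the submatrix $I\times J$ are $N$-small.

Let $J_0\subset J$ be maximal such that no cross ratio of the submatrix
$I\times J_0$ equals $1$. Since $\rank(A)<D$, Lemma \ref{small} gives
$|J_0|<N$. By maximality, for every $j\in J$ there are $k\in J_0$ and
distinct $i,i'\in I$ with $a_{ij}/a_{i'j}=a_{ik}/a_{i'k}$. One triple
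$(i,i',k)$ serves at least $|J|/(ND^2)$ columns, so we can take
$T=ND^2T_0$.
\end{proof}

\subsection{Proof of Theorem \ref{quant}}

As in Section 3, we may assume that $M$ is a matrix over $K$ of rank at
most $d$ that satisfies (\ref{rect}), and that the entries above its
diagonal generate a subgroup of $K^*$ of rank at most $r$. Take $R,T$
from Lemma \ref{prop}. We show by induction on $k=0,\ldots,d$ that a
principal submatrix $U$ of rank at most $k$ has order $p\leq(R+T)^k$.

For $k=0$ this is clear, as the entries above the diagonal are nonzero.
Let $k\geq1$ and $p>R$, and apply Lemma \ref{prop} to the first $R$ rows
and the last $p-R$ columns of $U$. It yields rows $i<i'$, a constant $c$,
and a set $J$ of at least $(p-R)/T$ indices $j>i'$ for which
$m_{i'j}=cm_{ij}$. Row $i'$ of $U$ minus $c$ times row $i$ vanishes on
$J$. It is not the zero vector, since its coordinate $i'$ is
$m_{i'i'}-m_{ii'}m_{i'j}/m_{ij}$ for any $j\in J$, and this is nonzero by
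(\ref{rect}). Deleting the columns outside $J$ thus lowers the rank of
$U$, so the principal submatrix on $J$ has rank at most $k-1$. By
induction,
\[
p\leq R+T(R+T)^{k-1}\leq(R+T)^k .
\]
Taking $U=M$ we conclude that
$\log n\leq d\log(R+T)=O(r^2d^2\log(d+1))$. \qed

\section{Applications}

The applications of Theorem \ref{main} in \cite{AS} now have elementary
proofs as well. We record the bounds obtained in this way, using the same
matrices as in \cite{AS}.

\begin{corollary}
Let $G$ be a subgroup of $\mathbb{C}^*$ of rank at most $r$, where
$r\geq1$.
\begin{enumerate}
\item If all sums of two distinct members of an $n$-element set of
complex numbers are in $G$, then $\log n=O(r^2)$.
\item If all distances between $n$ distinct points of $\mathbb{R}^k$ are
in $G$, then $\log n=O(r^2k^2\log(k+1))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a set $\{a_1,\ldots,a_n\}$ the matrix $(a_i+a_j)$ has rank at most
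$2$. It satisfies (\ref{rect}), the difference of the two sides being
$(a_j-a_i)(a_k-a_j)$, and the proof of Theorem \ref{quant} uses nothing
else about the diagonal. In the second part, the matrix of squared
distances has zero diagonal and rank at most $k+2$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}

\item
If one does allow the Subspace Theorem, the induction of Section 4.2
improves the estimate in \cite{AS} for all $r$. Amoroso and Viada
\cite[Theorem 6.2]{AV}, sharpening \cite{ESS}, proved that in
characteristic zero an equation $\alpha_1x_1+\cdots+\alpha_hx_h=1$ with
nonzero coefficients has at most $(8h)^{4h^4(h+hr+1)}$ solutions with no
vanishing subsum and with all $x_i$ in a given group of rank at most $r$.
Any $d+1$ rows of the matrix in Lemma \ref{prop} satisfy a nontrivial
linear relation. In each column take a minimal vanishing subsum of the
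nonzero terms of this relation, and divide it by its first term. This
gives a solution of one of at most $2^{d+1}$ such equations, with
$1\leq h\leq d$, and the solution determines the ratio of two of the rows
in that column. So the conclusion of the lemma holds with $R=d+1$ and
$T=2^{d+1}(8d)^{4d^4(d+dr+1)}$, and hence
\[
\log n=O(rd^6\log(d+1)).
\]
It would be interesting to find an elementary proof of a bound on
$\log n$ that is linear in $r$ and polynomial in $d$.

\item
Alon and Solymosi ask for the minimum rank of an $n\times n$ matrix in
which the non-diagonal entries are powers of $2$ and the diagonal entries
are not. They construct such matrices of rank $O(n^{1/3})$. Theorem
\ref{quant} shows that the minimum is
$\Omega\bigl(\sqrt{\log n/\log\log n}\bigr)$. The gap is still very
large.

\end{itemize}

\end{document}
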